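\documentclass[12pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\di}{\mathrm{d}}

\begin{document}
\title{An elementary proof of the Cram\'er--Wold device for infinite
divisibility of $\bZ^d$-valued distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Berger and Lindner that
infinite divisibility of a $\bZ^d$-valued random vector $X$ can be read off
from its linear combinations $a^T X$. The main step is to observe that, if
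the components of $a$ are linearly independent over $\bQ$, then every
convolution root of $\law(a^T X)$ lifts to a convolution root of $\law(X)$.
Neither the Wiener--L\'evy theorem nor a L\'evy--Khintchine type
representation is needed. The argument shows that one such direction
suffices, with no assumption on the characteristic function. It also applies
to arbitrary discrete distributions and to divisibility of a fixed order.
\end{abstract}

\section{Introduction}

By the theorem of Cram\'er and Wold \cite{CW} from 1936, the laws of the
linear combinations $a^T X$, $a\in \bR^d$, determine the law of a random
vector $X$ in $\bR^d$. A property shared by all these one-dimensional laws
need not be inherited by $X$, and when it is, one speaks of a Cram\'er--Wold
device for that property. For infinite divisibility there is no such device
in general, as examples of Dwass and Teicher \cite{DT} and of Ibragimov
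\cite{Ibragimov} show. Berger and Lindner \cite[Thm.~4.1]{BL} discovered that
there is one for $\bZ^d$-valued $X$. They showed moreover that it is enough
to consider $a\in \bN_0^d$, and that a single $a$ with rationally independent
components will do if the characteristic function of $X$ is known to be
zero-free.

The proof in \cite{BL} goes through quasi-infinite divisibility. Extending a
result of Lindner, Pan and Sato \cite[Thm.~8.1]{LPS}, it first represents the
characteristic function in L\'evy--Khintchine form with a signed L\'evy
measure. This takes the Wiener--L\'evy theorem in several variables, a
version of it for the distinguished logarithm, and a theorem of Berger
\cite[Thm.~3.2]{Berger} to see that the resulting measure is real. Uniqueness
of such representations then shows that the measure is non-negative. Alexeev
and Khartov \cite[Thm.~4]{AK} later extended the device to all discrete
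distributions, and also to quasi-infinite divisibility. Their approach rests
on a similar representation for almost periodic functions, whose proof starts
from \cite[Prop.~3.1]{BL}. We know of no earlier proof that avoids these
representations.

In this paper we prove the full theorem of Berger and Lindner by working with
convolution roots directly. If the components of $a$ are linearly independent
over $\bQ$, then $x\mapsto a^T x$ is a group isomorphism from $\bQ^d$ onto a
subgroup $G$ of $\bR$. A convolution root of $\law(a^T X)$ is automatically
concentrated on $G$, so the inverse isomorphism carries it to a convolution
root of $\law(X)$. This replaces all of the analysis described above. The
idea of testing in a rationally independent direction, and the closure
argument which produces such a direction, are taken from \cite{BL}.

Section \ref{S2} fixes the notation and states the two textbook facts we use.
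Convolution roots are lifted in Section \ref{S3}, and the Cram\'er--Wold
device is deduced in Section \ref{S4}.

\section{Notation and preliminaries} \label{S2}

Let $\bN=\{1,2,\ldots\}$ and $\bN_0=\bN\cup\{0\}$. Elements of $\bR^d$ are
columns, with transpose $a^T$ and Euclidean norm $|a|$, and
$S^{d-1}=\{a\in\bR^d:|a|=1\}$. A \emph{$\bQ$-subspace} of $\bR^d$ is an
additive subgroup that is closed under multiplication by rational numbers.

A distribution is a Borel probability measure, and $\law(X)$ is the
distribution of the random vector $X$. For a distribution $\mu$ on $\bR^d$,
we write $\widehat{\mu}$ for its characteristic function and $\mu^{\ast n}$
for its $n$th convolution power, $\mu^{\ast 0}$ being the unit mass at $0$.
An \emph{$n$th root} of $\mu$ is a distribution $\rho$ on $\bR^d$ with
$\rho^{\ast n}=\mu$. We call $\mu$ \emph{$n$-divisible} if it has an $n$th
root, and \emph{infinitely divisible} if this is so for every $n\in\bN$.

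The following two facts, which are also used in \cite{BL}, are all that we
need from the theory of infinite divisibility. They enter only in
Section~\ref{S4}.
\begin{enumerate}
\item[(F1)] A distribution that is a weak limit of infinitely divisible
distributions is infinitely divisible \cite[Lem.~7.8]{Sato}.
\item[(F2)] If $\mu$ is infinitely divisible, then $\widehat{\mu}(z)\neq 0$
for all $z\in\bR^d$ \cite[Lem.~7.5]{Sato}.
\end{enumerate}

\section{A lifting of convolution roots from a single projection} \label{S3}

We first check that taking a convolution root does not lead out of a
countable $\bQ$-subspace. This is a variant of the classical observation that
the factors of a lattice distribution are concentrated on translates of the
lattice; see \cite{LO} for the decomposition theory to which it belongs.

\begin{proposition} \label{prop-root}
Let $G$ be a countable $\bQ$-subspace of $\bR$, let $n\in\bN$, and let $\rho$
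be a distribution on $\bR$ with $\rho^{\ast n}(G)=1$. Then $\rho(G)=1$.
\end{proposition}

\begin{proof}
Since
$$1=\rho^{\ast n}(G)=\int_{\bR}\rho(G-y)\,\rho^{\ast(n-1)}(\di y),$$
there is some $c\in\bR$ with $\rho(G+c)=1$. A sum of $n$ elements of $G+c$
lies in $G+nc$, so $\rho^{\ast n}(G+nc)=1$. Thus $G+nc$ meets $G$, which
means that $nc\in G$. Dividing by $n$ gives $c\in G$, and hence
$\rho(G)=\rho(G+c)=1$.
\end{proof}

Roots can now be transported from the line to $\bR^d$. For $\bZ^d$-valued
distributions we only need the case $V=\bQ^d$ of the next theorem. In that
case \eqref{eq-inj} says precisely that the components of $a$ are linearly
independent over $\bQ$.

\begin{theorem} \label{thm-lift}
Let $X$ be a random vector with values in a countable $\bQ$-subspace $V$ of
$\bR^d$, let $n\in\bN$, and let $a\in\bR^d$ satisfy
\begin{equation} \label{eq-inj}
a^T x\neq 0 \quad \forall\; x\in V\setminus\{0\}.
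\end{equation}
If $\law(a^T X)$ is $n$-divisible, then so is $\law(X)$.
\end{theorem}

\begin{proof}
The set $G:=\{a^T x:x\in V\}$ is a countable $\bQ$-subspace of $\bR$, and by
\eqref{eq-inj} the additive map $h:V\to G$, $h(x)=a^T x$, is bijective. Let
$Y_1,\ldots,Y_n$ be independent and identically distributed with
$\law(Y_1+\cdots+Y_n)=\law(a^T X)$. By Proposition \ref{prop-root} we may
take them to be $G$-valued. The map $h^{-1}$ is measurable because $G$ is
countable, so the $Z_j:=h^{-1}(Y_j)$ are independent and identically
distributed random vectors. Their sum
$$Z_1+\cdots+Z_n=h^{-1}(Y_1+\cdots+Y_n)$$
has the same distribution as $h^{-1}(a^T X)=X$.
\end{proof}

\begin{remark}
We work with $\bQ^d$ because the roots of a distribution on $\bZ^d$ need not
be concentrated on $\bZ^d$: the unit mass at $x$ has the unit mass at $x/n$
as its $n$th root. In \cite{BL}, the injectivity of $x\mapsto a^T x$ is
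applied to a signed L\'evy measure on $\bZ^d$, which has to be constructed
beforehand. Here it is applied to a root on the line, which exists by
hypothesis. The representation theorem \cite[Thm.~3.2]{BL}, which is of
independent interest, is therefore neither used nor reproved.
\end{remark}

\section{The Cram\'er--Wold device for $\bZ^d$-valued distributions}
\label{S4}

We come to the main result. Conditions (i)--(v) below are those of
\cite[Thm.~4.1]{BL}, in the same order. The additional condition (vi) is (iv)
without its assumption on the characteristic function.

\begin{theorem} \label{thm-CW}
For a $\bZ^d$-valued random vector $X$ with $\mu=\law(X)$, the following
conditions are equivalent:
\begin{enumerate}
\item[(i)] $\mu$ is infinitely divisible.
\item[(ii)] For every $a\in\bR^d$, $\law(a^T X)$ is infinitely divisible.
\item[(iii)] For every $a\in\bN_0^d$, $\law(a^T X)$ is infinitely divisible.
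\item[(iv)] $\widehat{\mu}$ vanishes nowhere on $\bR^d$, and $\law(a^T X)$ is
infinitely divisible for some $a\in\bR^d$ whose components are linearly
independent over $\bQ$.
\item[(v)] There are vectors $a(k)\in\bR^d\setminus\{0\}$, $k\in\bN$, such
that every $\law(a(k)^T X)$ is infinitely divisible and the closure of
$\{a(k)/|a(k)|:k\in\bN\}$ contains a non-empty relatively open subset $U$ of
$S^{d-1}$.
\item[(vi)] $\law(a^T X)$ is infinitely divisible for some $a\in\bR^d$ whose
components are linearly independent over $\bQ$.
\end{enumerate}
\end{theorem}

\begin{proof}
The image of an $n$th root of $\mu$ under $x\mapsto a^T x$ is an $n$th root
of $\law(a^T X)$. Hence (i) implies (ii), of which (iii) is a special case.
To get (v) from (iii), let $(a(k))_{k\in\bN}$ enumerate
$\bN_0^d\setminus\{0\}$. Every vector with positive rational components is a
positive multiple of some $a(k)$, so we can take
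$U=S^{d-1}\cap(0,\infty)^d$.

Assume (v) and put
$$D:=\{a\in\bR^d:\law(a^T X)\text{ is infinitely divisible}\}.$$
This set is stable under multiplication by scalars. It is closed by (F1),
because $b(k)\to b$ in $\bR^d$ entails $b(k)^T X\to b^T X$ pointwise and
hence in distribution. Therefore $D$ contains $U$, and with it the non-empty
open set $\{a\in\bR^d\setminus\{0\}:a/|a|\in U\}$. The countably many
hyperplanes $\{a:a^T x=0\}$, $x\in\bQ^d\setminus\{0\}$, are Lebesgue null
sets, so some $a\in D$ lies on none of them. This is (vi).

That (vi) implies (i) is Theorem \ref{thm-lift} with $V=\bQ^d$, applied for
each $n\in\bN$. So all conditions other than (iv) are equivalent. Finally,
(iv) contains (vi), while (i) and (vi) together give (iv) by (F2).
\end{proof}

\begin{remark}
(a) Let $X$ be any discrete random vector in $\bR^d$. The $\bQ$-subspace $V$
spanned by the atoms of $\law(X)$ is countable, and after a change on a null
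set $X$ is $V$-valued. Theorem \ref{thm-CW} holds for such $X$ if linear
independence in (iv) and (vi) is replaced by \eqref{eq-inj}; in the proof one
only has to write $V$ for $\bQ^d$. The equivalence of (i) and (ii) in this
generality is the part of \cite[Thm.~4]{AK} that concerns infinite
divisibility.

(b) Fix $n\in\bN$. Conditions (i), (ii), (iii), (v) and (vi) remain
equivalent, also in the setting of (a), if `infinitely divisible' is replaced
by `$n$-divisible' throughout. Since Theorem \ref{thm-lift} treats each $n$
separately, only the analogue of (F1) on $\bR$ has to be checked. Suppose
that $\rho_k^{\ast n}$ converges weakly to a distribution $\sigma$ as
$k\to\infty$. For $t>0$ we have
$$\rho_k((t,\infty))^n+\rho_k((-\infty,-t))^n
\leq\rho_k^{\ast n}(\bR\setminus[-nt,nt]),$$
so tightness of $(\rho_k^{\ast n})_{k\in\bN}$ implies tightness of
$(\rho_k)_{k\in\bN}$. A subsequence of the latter thus converges weakly to a
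distribution $\rho$, and $\rho^{\ast n}=\sigma$ because convolution is weakly
continuous. (This proves (F1) on $\bR$ as well, which is the only case used
above.) Condition (iv) has to be left out here: the binomial distribution
with parameters $n$ and $1/2$ is $n$-divisible, but its characteristic
function vanishes at $\pi$.
\end{remark}

\end{document}
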